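\documentclass[12pt, a4paper]{amsart}
\calclayout

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\eod}{\unskip\hfill$\diamond$}

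\begin{document}

\title{Quasifold Groupoids as Fibre Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasifold can be described by a diffeological space or by an \'etale Lie groupoid. Karshon and Miyamoto proved that the two descriptions give equivalent categories, provided that the groupoids are effective and the morphisms are locally invertible. We give a short proof that rests on one construction: the germs of maps between two uniformizations of a space have the universal property of a fibre product. An effective quasifold groupoid is the fibre product of its orbit map with itself, and a locally invertible bibundle is the fibre product of two orbit maps. In particular, the bibundle that lifts a local diffeomorphism is unique up to unique isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A quasifold looks, near each of its points, like the quotient of $\R^n$ by a countable group of affine transformations. The notion goes back to Prato \cite{Prato}, who used it to attach symplectic spaces to non-rational polytopes. Orbifolds and irrational tori are the basic examples. Since the quotient topology may be trivial, one needs a finer structure, and two are in use. A \emph{diffeological quasifold} \cite{IZP} remembers which maps into the quotient are smooth. A \emph{quasifold groupoid} \cite{KM} remembers the group elements, as the arrows of a Lie groupoid.

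The quotient functor $\bF$ relates the two. It sends a Lie groupoid $G$ to its diffeological orbit space $|G|$, and a bibundle $P\colon G\to H$ to a smooth map $|P|\colon |G|\to|H|$. Our purpose is to give a simpler proof of the main theorem of Karshon and Miyamoto \cite{KM}, which appears below as Theorem~\ref{thm:main}.

\begin{theorem*}
The functor $\bF$ takes effective quasifold groupoids to diffeological quasifolds, and locally invertible bibundles to local diffeomorphisms. Moreover:
\begin{enumerate}[label=(\alph*)]
\item every diffeological quasifold is diffeomorphic to the orbit space of an effective quasifold groupoid;
\item for effective quasifold groupoids $G$ and $H$, every local diffeomorphism $|G|\to|H|$ is induced by a locally invertible bibundle $G\to H$;
\item two such bibundles that induce the same map are isomorphic, by a unique isomorphism.
\end{enumerate}
\end{theorem*}

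The uniqueness of the isomorphism in (c) is not part of the statement in \cite{KM}, but it costs nothing extra here.

\begin{corollary*}
Once isomorphic bibundles are identified, this restriction of $\bF$ is an equivalence of categories.
\end{corollary*}

The proof imitates the case of manifolds. There, surjective \'etale maps $M\to X$ and $N\to X$ give groupoids $M\times_XM$ and $N\times_XN$, and the bibundle between them is $M\times_XN$. When $X$ is a quasifold, these fibre products can be singular. For suitable maps $p\colon M\to X$ and $q\colon N\to X$, we replace $M\times_XN$ by the manifold $\cL(p,q)$ of germs of maps from $N$ to $M$ over $X$. It retains the universal property, as long as one tests with \'etale maps. Writing $\pi_G$ and $\pi_H$ for the orbit maps, we show that
\[
G\cong\cL(\pi_G,\pi_G)
\qquad\text{and}\qquad
P\cong\cL(|P|\circ\pi_G,\pi_H).
\]
The right-hand sides, read as definitions, prove (a) and (b). The second isomorphism is (c).

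The ingredients have a history. Groupoids of germs go back to Haefliger \cite{Haefliger}, as does the use of germs to describe their principal bundles; see \cite[Theorem 1.7]{AC}. Iglesias-Zemmour and Laffineur \cite{IZL} attached such groupoids to diffeological orbifolds, and Iglesias-Zemmour and Prato \cite{IZP} did so for quasifolds. Lemma~\ref{lem:baire} and the invertibility argument in Proposition~\ref{prop:fibre}(ii) are from \cite{IZP}. A bibundle made of germs is used in \cite[Section 5]{KM}. Our uniformizing maps are a variant of Villatoro's quasi-\'etale maps \cite{Villatoro}. The universal property is an elementary, relative form of Carchedi's observation \cite{Carchedi} that $n$-manifolds and \'etale maps form a category with binary products. He also shows that effective \'etale stacks and \'etale maps form, up to equivalence, a $1$-category, which accounts for the uniqueness of the isomorphism in (c). Finally, Miyamoto \cite{Miyamoto} develops a theory of lift-complete groupoids, a class that includes ours, and proves an analogous equivalence whose arrows are surjective submersions. We do not treat that generality, and we assume none of these results.

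Our contribution is to let the universal property carry the argument. To prove (b), Karshon and Miyamoto reduce to surjective maps, pull both groupoids back to open covers, construct a bibundle between the pullbacks, and transport it back along Morita equivalences. To prove (c), they pass to a cover on which both bibundles come from functors, and build a natural transformation by computing with local sections. None of these steps occurs below. We also need no pseudogroups, and no lemma comparing restriction of bibundles with composition. The only analysis is one application of Baire's theorem and the inverse function theorem.

Section~\ref{sec:diffeology} constructs the fibre product, and Section~\ref{sec:groupoids} recognizes an effective quasifold groupoid as an instance of it. Sections~\ref{sec:objects}, \ref{sec:existence} and \ref{sec:uniqueness} prove (a), (b) and (c), respectively.

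\section{Diffeological Quasifolds and Uniformizing Maps}
\label{sec:diffeology}

\subsection{Diffeological quasifolds}

Our reference for diffeology is \cite{IZ}. Topological terms refer to the D-topology, in which smooth maps are continuous. The plots of a quotient are the maps that lift locally to plots, and its D-topology is the quotient topology. A map is a \emph{local diffeomorphism} if it takes some open neighbourhood of each point diffeomorphically onto an open set. For maps between manifolds we say \emph{\'etale}.

Manifolds are Hausdorff and second-countable, except that we do not require this of arrow spaces, bibundles, spaces of germs, or the test manifolds $Z$ below (but see Remark~\ref{rem:countable}). The notation $\varphi\colon(N,y)\to(M,x)$ means the germ at $y$ of a smooth map that sends $y$ to $x$. We write composition as juxtaposition.

\begin{definition}
A \emph{diffeological $n$-quasifold} is a second-countable diffeological space that is covered by open sets diffeomorphic to quotients $V/\Gamma$. Here $\Gamma$ is a countable subgroup of $\Aff(\R^n)$ and $V\subseteq\R^n$ is open and $\Gamma$-invariant; both may vary with the open set. \eod
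\end{definition}

The following lemma and its proof come from \cite[\S3]{IZP}.

\begin{lemma}
\label{lem:baire}
Let a countable group $\Gamma$ act affinely on $\R^n$, and let $B\subseteq\R^n$ be an open ball. If $\varphi\colon B\to\R^n$ is smooth and $\varphi(x)\in\Gamma x$ for all $x\in B$, then $\varphi=\gamma|_B$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The countably many closed sets $\{x\in B\mid\varphi(x)=\gamma x\}$ cover $B$, so by Baire's theorem their interiors have dense union. The second derivatives of $\varphi$ vanish on this union, hence on $B$. Thus $\varphi$ is affine. It agrees with some $\gamma$ on a non-empty open set, and therefore on $B$.
\end{proof}

\subsection{Uniformizing maps and their fibre products}

We isolate the two properties of $\R^n\to\R^n/\Gamma$ that we need: lifting and rigidity.

\begin{definition}
\label{def:unif}
A smooth map $p\colon M\to X$, from a manifold to a diffeological space, is \emph{uniformizing} if the following hold at each $x\in M$.
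\begin{enumerate}
\item[(L)] Every germ $(N,y)\to(X,p(x))$, with $N$ a manifold, equals $p\varphi$ for some $\varphi\colon(N,y)\to(M,x)$.
\item[(R)] In some coordinates about $x$, every germ $\varphi\colon(M,x)\to(M,x)$ with $p\varphi=p$ is an invertible affine map. \eod
\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:local}
These conditions involve only arbitrarily small neighbourhoods of $x$ and of $p(x)$, because smooth maps are continuous. So being uniformizing is local in $M$, and it is preserved by composing with a local diffeomorphism $X\to Y$. \eod
\end{remark}

\begin{definition}
For uniformizing maps $p\colon M\to X$ and $q\colon N\to X$, set
\[
\cL(p,q):=\{\varphi\colon(N,y)\to(M,x)\mid y\in N,\ x\in M,\ p\varphi=q\},
\]
with $s(\varphi):=y$ and $t(\varphi):=x$. A smooth map $\Phi\colon W\to M$, with $W\subseteq N$ open and $p\Phi=q|_W$, defines a \emph{sheet} $\{\germ_y\Phi\mid y\in W\}$. The sheets are a basis for the usual sheaf topology on $\cL(p,q)$, in which $s$ is a local homeomorphism. We use the smooth structure that makes $s$ \'etale. On the sheet of $\Phi$ we have $t=\Phi s$. \eod
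\end{definition}

\begin{proposition}
\label{prop:fibre}
Let $p\colon M\to X$ and $q\colon N\to X$ be uniformizing.
\begin{enumerate}[label=(\roman*)]
\item Some $\varphi\in\cL(p,q)$ has source $y$ and target $x$ if and only if $p(x)=q(y)$.
\item Every germ in $\cL(p,q)$ is invertible, and $t$ is \'etale. Inversion $\cL(p,q)\to\cL(q,p)$ is smooth, and so is composition $\cL(p,q)\times_N\cL(q,r)\to\cL(p,r)$ for any uniformizing map $r$ into $X$.
\item $\cL(p,q)$ is Hausdorff.
\item Given \'etale maps $\alpha\colon Z\to M$ and $\beta\colon Z\to N$ with $p\alpha=q\beta$, there is exactly one continuous map $\theta\colon Z\to\cL(p,q)$ with $t\theta=\alpha$ and $s\theta=\beta$. It is \'etale, and $\theta(z)=\germ_{\beta(z)}(\alpha\beta^{-1})$, where $\beta$ is inverted near $z$.
\end{enumerate}
\end{proposition}

Part (iv) is the universal property of the square
\[
\begin{tikzcd}
Z\ar[dr,dashed,"\theta"]\ar[drr,bend left=20,"\beta"]\ar[ddr,bend right=20,"\alpha"']&&\\
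&\cL(p,q)\ar[r,"s"]\ar[d,"t"']&N\ar[d,"q"]\\
&M\ar[r,"p"]&X.
\end{tikzcd}
\]

\begin{proof}
(i) Necessity is clear, and sufficiency is (L) for $p$.

(ii) Let $\varphi\colon(N,y)\to(M,x)$ lie in $\cL(p,q)$. By (L) for $q$, there is a germ $\psi\colon(M,x)\to(N,y)$ with $q\psi=p$. By (R), both $\varphi\psi$ and $\psi\varphi$ are invertible, hence so is $\varphi$. Thus each $\Phi$ that defines a sheet is \'etale, and so is $t$. On small sheets, inversion and composition read
\[
\germ_y\Phi\mapsto\germ_{\Phi(y)}\Phi^{-1},
\qquad
(\germ_{\Psi(w)}\Phi,\germ_w\Psi)\mapsto\germ_w\Phi\Psi,
\]
and these maps are smooth.

(iii) Taking $1$-jets is a continuous map from $\cL(p,q)$ to the Hausdorff space $J^1(N,M)$, so it suffices to see that this map is injective. If $\varphi$ and $\psi$ have the same $1$-jet, then $\varphi^{-1}\psi$ has the $1$-jet of the identity. It is affine by (R), so it is the identity.

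(iv) The formula defines a map $\theta$ with $t\theta=\alpha$ and $s\theta=\beta$. Near $z$, it is $\beta$ followed by the inverse of $s$ on the sheet of $\alpha\beta^{-1}$, so it is \'etale. Any continuous $\theta'$ with $t\theta'=\alpha$ and $s\theta'=\beta$ takes a neighbourhood of $z$ into the sheet of some $\Phi$. There $\alpha=t\theta'=\Phi s\theta'=\Phi\beta$, so $\theta'(z)=\germ_{\beta(z)}\Phi=\theta(z)$.
\end{proof}

\begin{example}
For $p\colon\R\to\R/\{\pm1\}$, the ordinary fibre product of $p$ with itself is a pair of crossing lines (cf.\ \cite{Villatoro}). By Lemma~\ref{lem:baire}, $\cL(p,p)$ consists of the germs of $\id$ and $-\id$, so it is a pair of disjoint lines. \eod
\end{example}

\section{Quasifold Groupoids and Their Orbit Maps}
\label{sec:groupoids}

\subsection{Groupoids and bibundles}

We recall the definitions from \cite{KM}; for background see \cite{Lerman,MM}. A Lie groupoid $G\rra G_0$ has source $s$, target $t$, and orbit map $\pi_G\colon G_0\to|G|$, where $|G|$ carries the quotient diffeology. For $U\subseteq G_0$ open, $G|_U$ consists of the arrows with both ends in $U$, and we write $U/G$ for its orbit space.

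If $G$ is \emph{\'etale}, meaning that $s$ and $t$ are, the \emph{effect} of an arrow $g$ is
\[
\Eff(g):=\germ_{s(g)}(ts^{-1}),
\]
where $s$ is inverted near $g$. This germ satisfies $\pi_G\Eff(g)=\pi_G$. We call $G$ \emph{effective} if distinct arrows have distinct effects.

\begin{definition}
An \emph{$n$-quasifold groupoid} is a Lie groupoid $G$ with Hausdorff arrow space, whose base is covered by open sets $U$ that admit isomorphisms $G|_U\cong(\Gamma\ltimes\R^n)|_V$, called \emph{charts}. Here $\Gamma$ is a countable group acting affinely on $\R^n$, and $V\subseteq\R^n$ is open. The action need not be faithful, and $V$ need not be invariant. \eod
\end{definition}

Such a groupoid is \'etale: each unit is isolated in its source fibre, and by translation so is each arrow.

\begin{definition}
A \emph{bibundle} $P\colon G\to H$ is a manifold with commuting actions, of $G$ on the left along an anchor $a\colon P\to G_0$, and of $H$ on the right along an anchor $b\colon P\to H_0$. Thus $gzh$ is defined when $s(g)=a(z)$ and $b(z)=t(h)$, and then
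\[
a(gzh)=t(g),\qquad b(gzh)=s(h).
\]
We require $a$ to be a \emph{principal $H$-bundle}: it is a surjective submersion, and $(z,h)\mapsto(z,zh)$ is a diffeomorphism $P\times_{H_0}H\to P\times_{G_0}P$. A \emph{morphism} of bibundles is a smooth equivariant map that commutes with the anchors.

The bibundle is \emph{invertible} if $b$ is also a principal $G$-bundle. It is \emph{locally invertible} if, for each $z\in P$, there are open sets $U\ni a(z)$ and $V\ni b(z)$ such that $a^{-1}(U)\cap b^{-1}(V)$ is an invertible bibundle $G|_U\to H|_V$. \eod
\end{definition}

If $H$ is \'etale then so is $a$, being a submersion with discrete fibres.

If $a(z)$ and $a(z')$ lie in one orbit, then $z'=gzh$ for some $g$ and $h$. Hence there is a unique map $|P|\colon|G|\to|H|$ with
\begin{equation}
\label{eq:orbitmap}
|P|\,\pi_G\,a=\pi_H\,b.
\end{equation}
It is smooth because $a$ has local sections. By \eqref{eq:orbitmap}, isomorphic bibundles give the same map, and identities and compositions are respected. This is Watts's quotient functor $\bF$ \cite{Watts}. If $P$ is invertible, then $|P|$ is a diffeomorphism, because we can exchange the roles of $a$ and $b$.

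\subsection{Orbit spaces}

We first check that $\bF$ restricts as claimed.

\begin{lemma}
\label{lem:lift}
For an \'etale groupoid $G$, the map $\pi_G$ is open and satisfies \textup{(L)}. For $U\subseteq G_0$ open, the natural map $U/G\to\pi_G(U)$ is a diffeomorphism.
\end{lemma}

\begin{proof}
The set $\pi_G^{-1}\pi_G(U)=t(s^{-1}(U))$ is open, so $\pi_G$ is open. A germ $(N,y)\to(|G|,\pi_G(x))$ lifts to a germ $(N,y)\to(G_0,x')$, by the definition of the quotient diffeology. Composing with the effect of an arrow from $x'$ to $x$ gives (L). Finally, $U/G\to\pi_G(U)$ is a smooth bijection, and its inverse is smooth because, by (L), plots of $\pi_G(U)$ lift locally to $U$.
\end{proof}

\begin{corollary}
\label{cor:restricts}
If $G$ is a quasifold groupoid, then $|G|$ is a diffeological quasifold. If $P\colon G\to H$ is a locally invertible bibundle of quasifold groupoids, then $|P|$ is a local diffeomorphism.
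\end{corollary}

\begin{proof}
The space $|G|$ is second-countable because $\pi_G$ is open. Given a chart $G|_U\cong(\Gamma\ltimes\R^n)|_V$, apply Lemma~\ref{lem:lift} to $G$ and to $\Gamma\ltimes\Gamma V$. This gives $\pi_G(U)\cong U/G\cong\Gamma V/\Gamma$, where we may replace $\Gamma$ by its image in $\Aff(\R^n)$. Similarly, if $P$ restricts to an invertible bibundle $G|_U\to H|_V$, then $|P|$ restricts to a diffeomorphism between the open sets $\pi_G(U)\cong U/G$ and $\pi_H(V)\cong V/H$.
\end{proof}

\subsection{Effective quasifold groupoids}

Let $p\colon M\to X$ be uniformizing. By Proposition~\ref{prop:fibre}, composition of germs makes $\cL(p,p)\rra M$ an \'etale Lie groupoid with Hausdorff arrow space, whose orbits are the non-empty fibres of $p$. It is effective, because each germ is its own effect. Every effective quasifold groupoid has this form.

\begin{proposition}
\label{prop:kernel}
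The orbit map $\pi=\pi_G$ of a quasifold groupoid $G$ is uniformizing. If $G$ is effective, then $\Eff\colon G\to\cL(\pi,\pi)$ is an isomorphism of Lie groupoids.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lift} gives (L). Let $\psi\colon(G_0,x)\to(G_0,x)$ satisfy $\pi\psi=\pi$. In a chart about $x$, it preserves $\Gamma$-orbits, so by Lemma~\ref{lem:baire} it is the germ of some $\gamma\in\Gamma$. This gives (R). It also shows that $\psi$ is an effect, namely that of the arrow $(\gamma,x)$.

The map $\Eff$ is the \'etale map that Proposition~\ref{prop:fibre}(iv) assigns to $t,s\colon G\to G_0$. It is a functor by the uniqueness in (iv): on the manifold of composable pairs, $\Eff(gg')$ and $\Eff(g)\Eff(g')$ are continuous maps with target $t(g)$ and source $s(g')$. It is surjective: given $\varphi\in\cL(\pi,\pi)$, choose an arrow $g$ with the same source and target; then $\Eff(g)^{-1}\varphi$ fixes its base point and so is an effect. If $G$ is effective, then $\Eff$ is also injective, hence a diffeomorphism.
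\end{proof}

\section{Diffeological Quasifolds Are Orbit Spaces}
\label{sec:objects}

In this section we prove (a), by taking the fibre product of an atlas with itself.

\begin{proposition}
\label{prop:objects}
Every diffeological quasifold $X$ is diffeomorphic to the orbit space of an effective quasifold groupoid.
\end{proposition}

\begin{proof}
Cover $X$ by countably many open sets $U_i\cong V_i/\Gamma_i$. Each $\Gamma_i\ltimes V_i$ is a quasifold groupoid, and it is effective because an affine map is determined by any of its germs. Let $\pi_i$ be its orbit map, and let $p\colon\bigsqcup V_i\to X$ be given on $V_i$ by
\[
V_i\xrightarrow{\ \pi_i\ }V_i/\Gamma_i\cong U_i\subseteq X.
\]
Then $p$ is surjective, and it is uniformizing by Proposition~\ref{prop:kernel} and Remark~\ref{rem:local}. The groupoid $G:=\cL(p,p)$ is Hausdorff and effective, and Proposition~\ref{prop:kernel} provides charts
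\[
G|_{V_i}=\cL(\pi_i,\pi_i)\cong\Gamma_i\ltimes V_i.
\]
The orbits of $G$ are the fibres of $p$, so $p$ induces a smooth bijection $|G|\to X$. Its inverse is smooth by (L).
\end{proof}

\section{Local Diffeomorphisms Lift to Bibundles}
\label{sec:existence}

In this section we prove (b), by taking the fibre product of two orbit maps.

\begin{lemma}
\label{lem:bibundle}
Let $p\colon M\to X$ and $q\colon N\to X$ be uniformizing, with $p(M)\subseteq q(N)$. With anchors $t$ and $s$, and with actions given by composition, $\cL(p,q)$ is a bibundle $\cL(p,p)\to\cL(q,q)$. It is invertible if $p(M)=q(N)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fibre}(i) and (ii), the two commuting actions are smooth, $t$ is \'etale and surjective, and $(\varphi,h)\mapsto(\varphi,\varphi h)$ has the smooth inverse $(\varphi,\psi)\mapsto(\varphi,\varphi^{-1}\psi)$. So $t$ is principal. If $p(M)=q(N)$, then $s$ is principal by symmetry.
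\end{proof}

Now let $G$ and $H$ be effective quasifold groupoids, and let $f\colon|G|\to|H|$ be a local diffeomorphism. The maps
\[
p:=f\pi_G\colon G_0\to|H|
\qquad\text{and}\qquad
q:=\pi_H\colon H_0\to|H|
\]
are uniformizing, and $q$ is surjective. Proposition~\ref{prop:kernel} identifies $H$ with $\cL(q,q)$, and $G$ with the open subgroupoid $\cL(\pi_G,\pi_G)$ of $\cL(p,p)$. By Lemma~\ref{lem:bibundle},
\[
P_f:=\cL(p,q)
\]
is therefore a bibundle $G\to H$, with anchors $a=t$ and $b=s$.

\begin{proposition}
\label{prop:existence}
The bibundle $P_f$ is locally invertible, and $|P_f|=f$.
\end{proposition}

\begin{proof}
The identity $pt=qs$ is equation \eqref{eq:orbitmap} for $f$, so $|P_f|=f$. Given $\varphi\in P_f$, choose an open set $A\ni\pi_G(a(\varphi))$ that $f$ maps bijectively onto an open set. Put
\[
U:=\pi_G^{-1}(A)\ni a(\varphi),\qquad V:=\pi_H^{-1}(f(A))\ni b(\varphi).
\]
Then $a^{-1}(U)\cap b^{-1}(V)=\cL(p|_U,q|_V)$ and $H|_V=\cL(q|_V,q|_V)$. Since $f$ is injective on $A$, we also have $G|_U=\cL(p|_U,p|_U)$. As $p(U)=f(A)=q(V)$, Lemma~\ref{lem:bibundle} shows that $a^{-1}(U)\cap b^{-1}(V)$ is an invertible bibundle $G|_U\to H|_V$.
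\end{proof}

If $f$ is a diffeomorphism, we may take $A=|G|$, so $P_f$ is invertible.

\begin{remark}
\label{rem:countable}
Nothing changes if one requires bibundles to be Hausdorff and second-countable. We know that $P_f$ is Hausdorff. Let $V\subseteq H_0$ be the domain of a chart, with group $\Gamma$; countably many such sets cover $H_0$. Cover $a(b^{-1}(V))$ by the domains of countably many local sections $\sigma_k$ of $a$ with values in $b^{-1}(V)$. Every point of $b^{-1}(V)$ is $\sigma_k(x)h$ for some $k$, $x$, and $h\in H|_V$. So $b^{-1}(V)$ is covered by the images of local sections of $a$, one for each $k$ and each $\gamma\in\Gamma$. Hence $P_f$ is second-countable. \eod
\end{remark}

\section{Lifts Are Unique up to Unique Isomorphism}
\label{sec:uniqueness}

In this section we deduce (c) from the universal property, and assemble the theorem. We keep the notation $G$, $H$, $f$, $p$, $q$ of Section~\ref{sec:existence}.

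\begin{proposition}
\label{prop:uniqueness}
If $P\colon G\to H$ is any bibundle with $|P|=f$, then there is exactly one morphism $P\to P_f$, and it is an isomorphism.
\end{proposition}

\begin{proof}
The anchors of $P$ satisfy $pa=qb$, and $a$ is \'etale. The germs of $ba^{-1}$ lie in $\cL(q,p)$, so they are invertible, and $b$ is \'etale too. By Proposition~\ref{prop:fibre}(iv), exactly one continuous map $\theta\colon P\to P_f$ commutes with the anchors, and it is \'etale.

On $Z:=G\times_{G_0}P\times_{H_0}H$, the two continuous maps
\[
(g,z,h)\mapsto\theta(gzh)
\qquad\text{and}\qquad
(g,z,h)\mapsto g\,\theta(z)\,h
\]
have target $t(g)$ and source $s(h)$, which are \'etale functions on $Z$. By the uniqueness in (iv), the two maps agree. So $\theta$ is a morphism. Since $H$ acts freely and transitively on the fibres of both $P$ and $P_f$ over $G_0$, the equivariant map $\theta$ is bijective. Being \'etale, it is a diffeomorphism.
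\end{proof}

\begin{theorem}
\label{thm:main}
The quotient functor $\bF$ restricts to a functor from the bicategory of effective quasifold groupoids, locally invertible bibundles, and their morphisms, to the category of diffeological quasifolds and local diffeomorphisms. The restriction is essentially surjective and surjective on arrows. Two arrows $P,Q\colon G\to H$ with $|P|=|Q|$ are related by exactly one $2$-arrow $P\to Q$, which is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:restricts} and Propositions~\ref{prop:existence} and~\ref{prop:uniqueness}, a bibundle of effective quasifold groupoids is locally invertible exactly when it induces a local diffeomorphism. So these bibundles include the identities and are closed under composition, and $\bF$ restricts as stated.
\begin{itemize}
\item Essential surjectivity is Proposition~\ref{prop:objects}.
\item Surjectivity on arrows is Proposition~\ref{prop:existence}.
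\item If $|P|=|Q|=f$, Proposition~\ref{prop:uniqueness} gives isomorphisms $\theta_P\colon P\to P_f$ and $\theta_Q\colon Q\to P_f$. Then $\theta_Q^{-1}\theta_P$ is an isomorphism $P\to Q$. Any morphism $\eta\colon P\to Q$ satisfies $\theta_Q\eta=\theta_P$, so there is no other. \qedhere
\end{itemize}
\end{proof}

\begin{corollary}
The restriction of $\bF$ in Theorem~\ref{thm:main} is an equivalence of bicategories, where the target has only identity $2$-arrows. Passing to isomorphism classes of bibundles gives an equivalence of categories.
\end{corollary}

The groupoid of Proposition~\ref{prop:objects} has the same local groups as the atlas from which it is built. So the same proof, with finite linear groups throughout, gives the corresponding statements for orbifolds.

\end{document}
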